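\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Multivariate Ranks and Quantiles using Optimal Transport:\\ A Direct Proof of Uniform Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the Glivenko-Cantelli type theorem of Ghosal and Sen~\cite{GS} for multivariate quantile and rank maps defined by optimal transport. We prove all parts of the theorem under the original hypotheses; in particular, no moments are assumed. The quantile maps are handled by integrating one test function, a truncated difference of dual potentials. The rank maps, on compact sets and on all of $\R^d$, are then handled by monotonicity along a line segment. The proof uses no compactness theorem for measures, potentials or graphs, and no uniqueness or stability theorem from optimal transport.
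\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\nu$ be a probability distribution on $\R^d$ and let $\hat\nu_n$ be an estimate of it. Take first $d=1$, with distribution functions $F$ and $\hat F_n$. If $F$ is continuous and strictly increasing, then uniform convergence of $\hat F_n$ can be read off from the quantiles. Indeed, if $\hat F_n(x)<p<q<F(x)$, then $\hat F_n^{-1}(p)\ge x\ge F^{-1}(q)$, so the quantile of level $p$ is in error by at least $F^{-1}(q)-F^{-1}(p)$. The size of $x$ plays no role in this argument.

For general $d$, Chernozhukov et al.~\cite{CGHH} and Hallin et al.~\cite{HBCM} define quantiles and ranks by optimal transport (OT). One fixes a reference distribution $\mu$ on a compact convex set $\s$. The \emph{quantile map} $Q=\nabla\psi$ is the gradient of a convex function that carries $\mu$ to $\nu$, and the \emph{rank map} is $R=\nabla\psi^*$, where $\psi^*$ is the convex conjugate of $\psi$. Putting $\hat\nu_n$ in place of $\nu$ gives $\hat Q_n=\nabla\hat\psi_n$ and $\hat R_n=\nabla\hat\psi_n^*$.

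The main consistency theorem of Ghosal and Sen~\cite[Theorem 4.1]{GS} assumes that $Q$ is a homeomorphism between the interiors of the supports and that $\hat\nu_n\to\nu$ weakly almost surely (a.s.). It asserts that $\hat Q_n$ and $\hat R_n$ converge locally uniformly in these interiors. If $\s$ is strictly convex, it also asserts that $\hat R_n$ converges uniformly on $\R^d$, and identifies its limits along rays. The proofs known to us extract a convergent subsequence and identify the limit by McCann's uniqueness theorem~\cite{McCann}; see Section~\ref{sec:comparison}. We replace this scheme by two elementary steps.

\medskip
\noindent\textbf{(I) From distributions to quantile maps}: The function $h=\hat\psi_n^*-\psi^*$ is Lipschitz, and adding three subgradient inequalities gives
\[
h(Q(u))-h(\hat Q_n(u))\ \ge\ \ip{u-v}{\hat Q_n(v)-Q(u)}\qquad\text{for all } u,v\in\Int(\s).
\]
The choice $v=u$ shows that the left side is nonnegative. If $\hat Q_n(v)$ is far from $Q(v)$ at a single point $v$, then the right side is bounded below on a ball near $v$. Both facts survive a suitable truncation of $h$. The result is a bounded Lipschitz function whose integrals under $\nu$ and $\hat\nu_n$ are far apart, which weak convergence forbids (Lemma~\ref{lem:ball}).

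\medskip
\noindent\textbf{(II) From quantile maps to rank maps}: The univariate argument above can be run on the segment from $\hat R_n(x)$ to $R(x)$, provided that the segment passes through the interior of $\s$ (Lemma~\ref{lem:segment}). This holds if $R(x)$ is an interior point, and it holds for every $x$ if $\s$ is strictly convex. So the local and global statements have the same proof.

\medskip
Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:maps} defines the maps and discusses earlier work. Section~\ref{sec:unif} states the theorem and the two lemmas, and Appendix~\ref{app} contains all the proofs. The rate theorems and the tests in~\cite{GS} are separate results, which we do not revisit.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $B_r(z)$ for the open ball with center $z$ and radius $r$, and $\Int(A)$ for the interior of $A$. Let $f:\R^d\to\R\cup\{+\infty\}$ be proper, convex and lower semi-continuous (l.s.c.). Its conjugate is $f^*(x):=\sup_u\{\ip{u}{x}-f(u)\}$, and $x\in\partial f(u)$ means that
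\[
f(u')\ge f(u)+\ip{x}{u'-u}\qquad\text{for all } u'\in\R^d .
\]
Adding two such inequalities gives \emph{monotonicity}:
\begin{equation}\label{eq:mono}
\ip{u-u'}{x-x'}\ge0\qquad\text{whenever } x\in\partial f(u),\ x'\in\partial f(u').
\end{equation}
By~\cite[Theorems 23.4 and 23.5]{Rock}, $\partial f(u)$ is nonempty for $u\in\Int(\{f<\infty\})$, and
\begin{equation}\label{eq:dual}
x\in\partial f(u)\iff u\in\partial f^*(x).
\end{equation}

Let $\s$ be a compact convex set with nonempty interior. The open segment between a point of $\s$ and a point of $\Int(\s)$ lies in $\Int(\s)$~\cite[Theorem 6.1]{Rock}. We call $\s$ \emph{strictly convex} if each supporting hyperplane meets it in exactly one point. In that case the open segment between any two distinct points of $\s$ lies in $\Int(\s)$, since a supporting hyperplane at a point of that segment would contain both endpoints.

The bounded Lipschitz distance between two probability measures on $\R^d$ is
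\[
\beta(\nu,\tilde\nu):=\sup\Big\{\int f\,d(\nu-\tilde\nu):\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}.
\]
If $\nu_n\to\nu$ weakly, then $\beta(\nu,\nu_n)\to0$~\cite[Theorem 11.3.3]{Dudley}.\footnote{For absolutely continuous $\nu$ this is quickly checked. Take disjoint cubes $A_1,\dots,A_k$ of diameter at most $\delta$ such that the complement $A_0$ of their union has $\nu(A_0)\le\delta$. Approximating $f$ by a constant on each cube gives $\beta(\nu,\nu_n)\le2\delta+\nu(A_0)+\nu_n(A_0)+\sum_{j=1}^k|\nu(A_j)-\nu_n(A_j)|$. Each $A_j$ has a $\nu$-null boundary, so the limit of the right side is at most $4\delta$.}

\section{Quantile and rank maps in $\R^d$}\label{sec:maps}

Throughout, $\mu$ is an absolutely continuous probability measure whose support $\s\subset\R^d$ is compact and convex. In particular $\mu(\Int(\s))=1$. Put
\[
L:=\max_{u\in\s}\|u\|,\qquad m(r):=\inf_{z\in\s}\mu(B_r(z))\quad(r>0).
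\]
Then $m(r)>0$. To see this, cover $\s$ by finitely many balls of radius $r/2$ centered in $\s$. Each has positive mass, and every $B_r(z)$ with $z\in\s$ contains one of them.

The following definitions are those of~\cite[Section 3]{GS}. A \emph{potential} of a probability measure $\nu$ on $\R^d$ is an l.s.c.\ convex function $\psi$, equal to $+\infty$ outside $\s$, whose gradient pushes $\mu$ forward to $\nu$. Potentials exist by~\cite{McCann}; this is needed only to define the objects in the theorem. The \emph{quantile map} and the \emph{rank map} of $\nu$ are arbitrary selections
\[
Q(u)\in\partial\psi(u)\quad(u\in\Int(\s)),\qquad\qquad R(x)\in\partial\psi^*(x)\quad(x\in\R^d).
\]
These sets are nonempty. Indeed, $\{\psi<\infty\}$ is convex and dense in $\s$, so it contains $\Int(\s)$. Also, $\psi$ is bounded below on $\s$, so $\psi^*$ is a finite supremum of $L$-Lipschitz affine functions. Thus $\psi^*$ is \emph{$L$-Lipschitz on $\R^d$}, and $\partial\psi^*(x)\subset\s$ by~\eqref{eq:dual}. Since $Q=\nabla\psi$ almost everywhere, $\int f\,d\nu=\int f(Q(u))\,d\mu(u)$ for bounded Borel $f$.

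The following standard fact is proved in Section~\ref{pf:strict}.

\begin{lemma}[Strict monotonicity]\label{lem:strict}
If $Q$ is continuous and injective on $\Int(\s)$, then $\ip{q-p}{Q(q)-Q(p)}>0$ for all distinct $p,q\in\Int(\s)$.
\end{lemma}

\subsection{Comparison with Ghosal and Sen~\cite{GS}, Segers~\cite{Segers} and related work}\label{sec:comparison}

Uniform consistency was obtained in~\cite{CGHH} for compactly supported distributions, and in~\cite{HBCM} for ranks built on a discretized spherical uniform distribution. The proof of Theorem~\ref{thm:GC} in~\cite{GS} applies the Arzel\`a-Ascoli theorem first to the dual potentials and then to the potentials. It identifies the limit through Monge-Amp\`ere measures and McCann's uniqueness theorem, and controls the ranks at infinity by a further argument.

The most streamlined treatment that we know is that of Segers~\cite[Theorem 1.1]{Segers}. It is more general, since both measures may vary and the maps may be multivalued. It rests on weak convergence of the couplings, uniqueness of the cyclically monotone coupling, and convergence of maximal monotone graphs in the Fell topology. Uniformity on $\R^d$ requires, in addition, a unique extension result and an analysis of directions at infinity. Related compactness and uniqueness arguments appear in~\cite{ZP,BGH,GHS}. None of these tools is used below.

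Our ingredients do have precedents. Integrating dual potentials against a difference of target measures is a standard route to $L_2$ stability under moment or support conditions; see~\cite[Proposition 3.3]{Gigli}, \cite[Lemma 5.1]{GS}, \cite[Theorem 2.1]{DGS} and~\cite{DM}. Schachermayer and Teichmann~\cite{ST} truncate potentials to avoid integrability assumptions. Comparing masses on level sets of a difference of potentials is the idea of Aleksandrov that underlies McCann's uniqueness proof, and our test function can be seen as a Lipschitz version of it. Integration over a displaced neighborhood is used for the local rates in~\cite[Theorem 5.4]{GS}. Our short computation of the limit along rays is the one in~\cite[Lemma D.3]{GS}, where segments in $\s$ are also used to show that $R$ is single-valued.

What we have not found elsewhere is the combination in (I), where the inequality is kept pointwise, truncated, and only then integrated, and the reduction in (II) of the global statement to the local one for quantiles.

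\section{Uniform convergence of the quantile and rank maps}\label{sec:unif}

Let $\nu$ be absolutely continuous with support $\Y\subset\R^d$, and let $\psi,Q,R$ be as in Section~\ref{sec:maps}. Let $\hat\nu_n$ be random probability measures, for example the empirical distributions of an i.i.d.\ sample from $\nu$. Write $\hat\psi_n,\hat Q_n,\hat R_n$ for a potential, a quantile map and a rank map of $\hat\nu_n$. The following result is~\cite[Theorem 4.1]{GS}; we prove it in Section~\ref{pf:GC}.

\begin{theorem}\label{thm:GC}
Assume that $\hat\nu_n\to\nu$ weakly a.s.\ and that $Q:\Int(\s)\to\Int(\Y)$ is a homeomorphism. Then the following hold with probability one.
\begin{enumerate}[(a)]
\item For every compact $K_1\subset\Int(\s)$, $\ \sup_{u\in K_1}\|\hat Q_n(u)-Q(u)\|\to0$.
\item For every compact $K_2\subset\Int(\Y)$, $\ \sup_{x\in K_2}\|\hat R_n(x)-R(x)\|\to0$.
\item If $\s$ is strictly convex, then
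\begin{equation}\label{eq:global}
\sup_{x\in\R^d}\|\hat R_n(x)-R(x)\|\to0,
\end{equation}
and, for every $x\in\R^d$ and every real sequence $\lambda_n\to\infty$,
\begin{equation}\label{eq:ray}
\lim_{n\to\infty}\hat R_n(\lambda_nx)=\argmax_{v\in\s}\,\ip{x}{v}.
\end{equation}
\end{enumerate}
\end{theorem}

For $x\ne0$ the maximizer in~\eqref{eq:ray} is unique. For $x=0$ every point of $\s$ is a maximizer, and~\eqref{eq:ray} is read as saying that the limit exists and lies in $\s$.

The proof consists of two deterministic lemmas, proved in Sections~\ref{pf:ball} and~\ref{pf:segment}. In both, $\tilde\nu$ is an arbitrary probability measure on $\R^d$, with potential $\tilde\psi$ and quantile map $\tilde Q$.

\begin{lemma}[From distributions to quantile maps]\label{lem:ball}
Let $v\in\s$, $r>0$ and $\varepsilon\in(0,1]$ be such that $B_{3r}(v)\subset\s$ and $\|Q(u)-Q(v)\|\le\varepsilon$ for all $u\in B_{3r}(v)$. If $\|\tilde Q(v)-Q(v)\|\ge4\varepsilon$, then
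\[
\beta(\nu,\tilde\nu)\ \ge\ \frac{\varepsilon\,r\,m(r)}{3L}.
\]
\end{lemma}

For $v,w\in\s$, denote the points that trisect the segment from $v$ to $w$ by
\[
p=p(v,w):=\frac{2v+w}{3},\qquad q=q(v,w):=\frac{v+2w}{3}.
\]
When both lie in $\Int(\s)$, put $G(v,w):=\ip{w-v}{Q(q)-Q(p)}$.

\begin{lemma}[From quantile maps to rank maps]\label{lem:segment}
Let $x\in\R^d$, $v\in\partial\tilde\psi^*(x)$ and $w\in\partial\psi^*(x)$. If $p,q\in\Int(\s)$, then
\[
G(v,w)\ \le\ 2L\,\|\tilde Q(p)-Q(p)\|.
\]
\end{lemma}

\begin{remark}[Uniqueness is not an input]
Take $\tilde\nu=\nu$ in Lemma~\ref{lem:ball} and let $\varepsilon\downarrow0$. This shows that a continuous quantile map is the only quantile map of $\nu$. So the case of McCann's uniqueness theorem that earlier proofs invoke is a consequence of the lemma.
\end{remark}

\begin{remark}[A quantitative form]
Suppose that $Q$ is Lipschitz on a neighborhood of $K_1$, and that $m(r)\ge cr^d$ for small $r$ and some $c>0$. Taking $\varepsilon$ proportional to $r$ in Lemma~\ref{lem:ball} gives
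\[
\sup_{u\in K_1}\|\tilde Q(u)-Q(u)\|\le C\,\beta(\nu,\tilde\nu)^{1/(d+2)}
\]
whenever $\beta(\nu,\tilde\nu)$ is small enough, with $C$ independent of $\tilde\nu$. No tail condition on either measure is needed.
\end{remark}

\appendix
\section{Proofs of the results in Sections~\ref{sec:maps} and~\ref{sec:unif}}\label{app}

\subsection{Proof of Theorem~\ref{thm:GC}}\label{pf:GC}

Fix an outcome for which $\hat\nu_n\to\nu$ weakly, so that $\beta(\nu,\hat\nu_n)\to0$. The rest is deterministic.

\medskip
\noindent\textbf{Proof of (a):} Let $\varepsilon\in(0,1]$. Since $K_1\subset\Int(\s)$ is compact and $Q$ is continuous, one radius $r>0$ satisfies the conditions of Lemma~\ref{lem:ball} for all $v\in K_1$. For large $n$ we have $\beta(\nu,\hat\nu_n)<\varepsilon r\,m(r)/(3L)$, and then the lemma gives $\|\hat Q_n(v)-Q(v)\|<4\varepsilon$ for all $v\in K_1$.

\medskip
\noindent\textbf{Proof of (b) and (c):} Let $A$ be a compact subset of $\Int(\s)$, or let $A=\s$ if $\s$ is strictly convex. We show that
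\begin{equation}\label{eq:A}
\sup\big\{\|v-w\|:\ x\in\R^d,\ v\in\partial\hat\psi_n^*(x),\ w\in\partial\psi^*(x)\cap A\big\}\ \to\ 0 .
\end{equation}
Fix $\varepsilon>0$ and consider the compact set
\[
D:=\{(v,w)\in\s\times A:\ \|v-w\|\ge\varepsilon\},
\]
which we may assume nonempty. For either choice of $A$, the points $p(v,w)$ and $q(v,w)$ lie in $\Int(\s)$ when $(v,w)\in D$; see Section~\ref{sec:prelim}. Hence $G$ is continuous on $D$. It is positive there by Lemma~\ref{lem:strict}, because $w-v=3(q-p)$. So $\min_DG>0$. The image $p(D)$ is a compact subset of $\Int(\s)$, and part (a) gives
\[
2L\sup_{u\in p(D)}\|\hat Q_n(u)-Q(u)\|<\min_DG\qquad\text{for all large } n.
\]
For such $n$, Lemma~\ref{lem:segment} shows that no pair $(v,w)$ occurring in~\eqref{eq:A} belongs to $D$. This proves~\eqref{eq:A}.

For (b), take $A=Q^{-1}(K_2)$. By~\eqref{eq:dual}, $Q^{-1}(x)\in\partial\psi^*(x)\cap A$ for $x\in K_2$, so~\eqref{eq:A} gives $\hat R_n\to Q^{-1}$ uniformly on $K_2$. The same conclusion for the constant sequence $(\hat\psi_n,\hat R_n)=(\psi,R)$ says that $R=Q^{-1}$ on $K_2$. This proves (b).

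For (c), take $A=\s$ in~\eqref{eq:A} to get~\eqref{eq:global}. It then suffices to prove~\eqref{eq:ray} with $R$ in place of $\hat R_n$. The case $x=0$ is trivial, so let $x\ne0$. By~\eqref{eq:mono} and~\eqref{eq:dual},
\[
\ip{R(\lambda_nx)-u}{x-Q(u)/\lambda_n}\ge0\qquad\text{for } u\in\Int(\s)\text{ and }\lambda_n>0 .
\]
Thus any cluster point $v\in\s$ of $R(\lambda_nx)$ satisfies $\ip{x}{v}\ge\ip{x}{u}$ for all $u\in\Int(\s)$, and hence for all $u\in\s$. By strict convexity there is only one such $v$, which proves~\eqref{eq:ray}. \qed

\subsection{Proof of Lemma~\ref{lem:ball}}\label{pf:ball}

Let $h:=\tilde\psi^*-\psi^*+c$, with the constant $c$ chosen so that $h(Q(v))=0$. This function is $2L$-Lipschitz. For $u,z\in\Int(\s)$, \eqref{eq:dual} gives the subgradient inequalities
\begin{align*}
\tilde\psi^*(Q(u))-\tilde\psi^*(\tilde Q(z))&\ge\ip{z}{Q(u)-\tilde Q(z)},\\
\tilde\psi^*(\tilde Q(z))-\tilde\psi^*(\tilde Q(u))&\ge\ip{u}{\tilde Q(z)-\tilde Q(u)},\\
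\psi^*(\tilde Q(u))-\psi^*(Q(u))&\ge\ip{u}{\tilde Q(u)-Q(u)}.
\end{align*}
Their sum is
\begin{equation}\label{eq:key}
h(Q(u))-h(\tilde Q(u))\ \ge\ \ip{u-z}{\tilde Q(z)-Q(u)}.
\end{equation}
Let $f:=\max\{-3L\varepsilon,\min\{h,3L\varepsilon\}\}$. Taking $z=u$ in~\eqref{eq:key}, and using that truncation preserves order, we get
\begin{equation}\label{eq:everywhere}
f(Q(u))-f(\tilde Q(u))\ge0\qquad\text{for all } u\in\Int(\s).
\end{equation}

Next, let $e$ be the unit vector in the direction of $\tilde Q(v)-Q(v)$, and put $B:=B_r(v+2re)$. For $u\in B$ we have $\ip{u-v}{e}\ge r$ and $\|u-v\|<3r$. So~\eqref{eq:key} with $z=v$ gives
\begin{align*}
h(Q(u))-h(\tilde Q(u))&\ge\ip{u-v}{\tilde Q(v)-Q(v)}-\ip{u-v}{Q(u)-Q(v)}\\
&\ge4r\varepsilon-3r\varepsilon=r\varepsilon .
\end{align*}
Moreover, $|h(Q(u))|\le2L\varepsilon$ for $u\in B$, and $r\le L$ because $B_{3r}(v)\subset\s$. Hence both $h(Q(u))$ and $h(Q(u))-r\varepsilon$ lie in $[-3L\varepsilon,3L\varepsilon]$, where the truncation has no effect. Therefore
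\begin{equation}\label{eq:onball}
f(Q(u))-f(\tilde Q(u))\ge r\varepsilon\qquad\text{for all } u\in B.
\end{equation}
Finally, $f/(3L)$ is $1$-Lipschitz and bounded by $1$ in absolute value. By~\eqref{eq:everywhere} and~\eqref{eq:onball},
\[
3L\,\beta(\nu,\tilde\nu)\ \ge\ \int f\,d(\nu-\tilde\nu)=\int\big[f(Q(u))-f(\tilde Q(u))\big]\,d\mu(u)\ \ge\ r\varepsilon\,\mu(B)\ \ge\ r\varepsilon\,m(r).
\]
This is the claimed bound. \qed

\subsection{Proof of Lemma~\ref{lem:segment}}\label{pf:segment}

By~\eqref{eq:dual}, $x\in\partial\tilde\psi(v)$ and $x\in\partial\psi(w)$. Since $p-v=w-q=(w-v)/3$, monotonicity of $\partial\psi$ at $q,w$ and of $\partial\tilde\psi$ at $v,p$ gives
\[
\ip{w-v}{Q(q)}\ \le\ \ip{w-v}{x}\ \le\ \ip{w-v}{\tilde Q(p)}.
\]
Subtract $\ip{w-v}{Q(p)}$ and use $\|w-v\|\le2L$. \qed

\subsection{Proof of Lemma~\ref{lem:strict}}\label{pf:strict}

First, $\partial\psi(q)=\{Q(q)\}$. Indeed, let $y\in\partial\psi(q)$ and $e:=y-Q(q)$. Then $\ip{e}{Q(q+te)-y}\ge0$ for small $t>0$ by~\eqref{eq:mono}, and letting $t\downarrow0$ gives $e=0$.

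By~\eqref{eq:mono}, it remains to exclude $\ip{q-p}{Q(q)-Q(p)}=0$. In that case, for all $u\in\R^d$,
\begin{align*}
\psi(u)&\ge\psi(p)+\ip{Q(p)}{u-p}\\
&\ge\psi(q)+\ip{Q(q)}{p-q}+\ip{Q(p)}{u-p}=\psi(q)+\ip{Q(p)}{u-q}.
\end{align*}
So $Q(p)\in\partial\psi(q)=\{Q(q)\}$, which contradicts injectivity. \qed

\end{document}
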